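\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Clustered $3$-coloring of planar graphs]{A Short Proof that Planar
Graphs of Bounded Degree have $3$-Colorings with Small Monochromatic
Components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Esperet and Joret showed that a planar graph of maximum degree $\Delta$
has a $3$-coloring whose monochromatic components have size bounded in
terms of $\Delta$. We give a short, self-contained proof, with the bound
$18\Delta^5$. It consists of one precoloring extension lemma and one
induction, and it uses nothing about planar graphs except that they have
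no $K_{3,3}$ minor. The same argument applies on every surface.
\end{abstract}
\maketitle

\section{Introduction}

Give each vertex of a graph a color, allowing adjacent vertices to share
one. The components of the subgraphs induced by the color classes are the
\emph{monochromatic components}, and the coloring has \emph{clustering}
$c$ if none of them has more than $c$ vertices. Proper colorings are those
with clustering $1$. One may hope to save colors by accepting a larger,
but still bounded, clustering.

For planar graphs, two colors do not give bounded clustering even when the
maximum degree is $6$, as the HEX Lemma shows for triangular grids. Three
colors do not suffice either if the degrees are
unrestricted~\cite{KMRV97,ADOV03}. Kleinberg, Motwani, Raghavan, and
Venkatasubramanian~\cite{KMRV97} asked whether three colors suffice when
the degrees are bounded, and Esperet and Joret~\cite{EJ14} proved that
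they do, with clustering $(15\Delta)^{32\Delta+8}$ for maximum degree
$\Delta$. The purpose of this note is to give a simple proof of their
theorem, in the following form.

\begin{thm}\label{thm:intro}
For every $\Delta\ge 1$, every planar graph with maximum degree at most
$\Delta$ has a $3$-coloring with clustering
$$f(\Delta):=2\Delta(2\Delta^2+1)^2\le 18\Delta^5.$$
\end{thm}

Several other proofs that such a function exists are known. Liu and
Oum~\cite{LO18} extended the result to all proper minor-closed classes,
and Liu and Wood~\cite{LW22} obtained the first polynomial bound,
$O(\Delta^{37})$. Another route goes through asymptotic dimension: Bonamy
et al.~\cite{BBEGPS20} and J{\o}rgensen and Lang~\cite{JL20} combine a
theorem of Fujiwara and Papasoglu on planar annuli~\cite{FP20} with a
Hurewicz-type theorem~\cite{BDLM08}. Dvo\v{r}\'ak and Norin~\cite{DN21}
proved a list version by means of islands and discharging.

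The simplest earlier proof that we know, and the closest to ours, is due
to Dujmovi\'c, Esperet, Morin, Walczak, and Wood~\cite{DEMWW22}. It has
three ingredients. The first is that planar graphs of bounded radius have
bounded treewidth~\cite{RS84}. The second is that graphs of bounded
treewidth and degree are $2$-colorable with bounded
clustering~\cite{ADOV03}, which in turn rests on the tree-partition
theorem of Ding and Oporowski~\cite{DO95}. The third is a lemma that
combines $2$-colorings of overlapping groups of layers. Their bound,
$O(\Delta^2)$, is better than ours. What we gain is a complete proof of
little more than a page, which needs no tree decompositions, no
triangulations, and no outside result beyond the nonplanarity of
$K_{3,3}$.

Theorem~\ref{thm:intro} is proved in Section~\ref{sec:main}.
Section~\ref{sec:surfaces} shows that changing one constant gives the
result for graphs of bounded genus, and Section~\ref{sec:conclusion}
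contains a remark and a question.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and a $k$-coloring uses the colors
$1,\dots,k$. Let $X$ be a set of vertices of a graph $G$. We write $N(X)$
for the set of vertices outside $X$ with a neighbor in $X$; this notation
always refers to $G$. We call $X$ \emph{connected} if it is non-empty and
$G[X]$ is connected. A \emph{coloring of $X$} is a coloring of $G[X]$.
Components are identified with their vertex sets, and an
\emph{$i$-component} is a monochromatic component of color $i$.

Planarity is used only through the following fact.

\begin{obs}\label{obs:k33}
If $A,B,C$ are pairwise disjoint connected sets in a planar graph, then
$|N(A)\cap N(B)\cap N(C)|\le 2$.
\end{obs}

Indeed, otherwise contracting each of $A,B,C$ to a vertex would give a
planar graph containing $K_{3,3}$.

\section{Proof of the main theorem}\label{sec:main}

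Here is the plan. We grow a connected set $A$ of vertices that have been
dealt with. In each round we look one layer beyond $N(A)$ and split that
layer into two sets $P$ and $R$, both with small components. We give $P$
color $2$ and $R$ color $3$, and then fill in $N(A)$ with colors $1$ and
$2$. Now $N(A)$ and $P$ are added to $A$, but $R$ is not: it stays on the
boundary as a precolored set for the next round, in which the colors are
permuted. The splitting and the filling in are both done by
Lemma~\ref{lem:extend}.

Several of these ideas are borrowed. Rotating pairs of colors through the
layers, and treating an already colored component as a single object, go
back to~\cite{EJ14}. Coloring spaced layers first and the gaps afterwards
is the strategy of~\cite{DEMWW22}. When $W$ is empty,
Lemma~\ref{lem:extend} is essentially the coloring of an outerplanar graph
by parity of distance found in~\cite{EJ14}, and extracting a $K_{3,3}$
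minor from nested breadth-first searches is the method of Klein, Plotkin,
and Rao~\cite{KPR93}. The simplification comes from letting the layers
depend on the coloring. Because $R$ is left out of $A$, the vertices to be
filled in are always adjacent to one connected set that avoids the
precolored vertices we must respect. The parity argument then works in the
presence of a precoloring.

\begin{lem}\label{lem:extend}
Let $A$ be a connected set in a planar graph $G$ such that $G-A$ has
maximum degree at most $\Delta$, where $\Delta\ge 1$. Let
$L\subseteq N(A)$, and let $W$ be a set of vertices disjoint from
$A\cup L$. Let $s\ge 0$ and $m:=s\Delta+1$. Then every $2$-coloring of $W$
with clustering $s$ extends to a $2$-coloring of $W\cup L$ in which each
monochromatic component has at most $2\Delta m^2$ vertices, at most
$2\Delta m$ of them in $L$.
\end{lem}

\begin{proof}
Call the monochromatic components of $W$ \emph{patches}. For $v\in L$, let
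$v^*$ be the union of $\{v\}$ and the patches that contain a neighbor of
$v$. This is a connected set of at most $m$ vertices of $G-A$. For
$X\subseteq L$, put $X^*:=\bigcup_{v\in X}v^*$.

Let $H$ be the graph on $L$ in which distinct vertices $u,v$ are adjacent
if they are adjacent in $G$ or have neighbors in a common patch;
equivalently, if $u\in N(v^*)$. Then $H$ has maximum degree at most
$\Delta m$, and $X^*$ is connected in $G$ whenever $X$ is connected in
$H$. Choose a root in each component of $H$, and let the \emph{depth} of a
vertex be its distance in $H$ from the root of its component. Give the
vertices of even depth color $1$, and those of odd depth color $2$.

Let $K$ be a monochromatic component of $W\cup L$, and let $C:=K\cap L$.
If $C$ is empty, then $K$ is a patch and $|K|\le s\le m$. Suppose that $C$
is non-empty. A monochromatic path in $G[W]$ stays inside one patch, so
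$C$ is connected in $H$ and $K\subseteq C^*$. Thus $|K|\le m|C|$, and it
remains to prove that $|C|\le 2\Delta m$.

Since $C$ is monochromatic and connected in $H$, all its vertices have the
same depth $i$. If $i\le 1$, then $C$ consists of a root or of neighbors
in $H$ of a root, and so $|C|\le\Delta m$. Let $i\ge 2$. Within the
component of $H$ containing $C$, let $B$ be the set of vertices of depth
at most $i-2$, and let $Z$ be the set of vertices of depth $i-1$ that are
adjacent in $H$ to a vertex of $C$. The set $B$ is connected in $H$. No
edge of $H$ joins $B$ to $C$, so no patch lies in both $B^*$ and $C^*$.
Hence $A,B^*,C^*$ are pairwise disjoint connected sets in $G$. Each vertex
of $Z$ lies in $L\setminus(B\cup C)$ and is adjacent in $H$ to both $B$
and $C$, so
$$Z\subseteq N(A)\cap N(B^*)\cap N(C^*).$$
By Observation~\ref{obs:k33}, $|Z|\le 2$. Every vertex of $C$ is adjacent
in $H$ to a vertex of $Z$, and therefore $|C|\le 2\Delta m$.
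\end{proof}

The next statement is the one we prove by induction.

\begin{thm}\label{thm:main}
Let $A$ be a connected set in a connected planar graph $G$ such that $G-A$
has maximum degree at most $\Delta$, where $\Delta\ge 1$. Let
$Q\subseteq N(A)$ be such that each component of $G[Q]$ has at most
$2\Delta$ vertices. Then $G-A$ has a $3$-coloring with clustering
$f(\Delta)$ in which
\begin{enumerate}[(i)]
\item every vertex of $Q$ has color $1$, and
\item no vertex of $N(A)$ has color $3$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|V(G)\setminus A|$. If $A=V(G)$ there is nothing to
color. Otherwise $N(A)$ is non-empty, and $A_1:=A\cup N(A)$ is a connected
set larger than $A$.

\smallskip\noindent\emph{Step 1.}
Apply Lemma~\ref{lem:extend} to $A_1$, with $L=N(A_1)$, $W=\varnothing$
and $s=0$. The two color classes partition $N(A_1)$ into sets $P$ and $R$
such that each component of $G[P]$ and of $G[R]$ has at most $2\Delta$
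vertices.

\smallskip\noindent\emph{Step 2.}
Give $Q$ color $1$ and $P$ color $2$. Apply Lemma~\ref{lem:extend} to $A$,
with $L=N(A)\setminus Q$, $W=Q\cup P$ and $s=2\Delta$. This colors
$N(A)\cup P$ with colors $1$ and $2$, with clustering
$2\Delta(2\Delta^2+1)^2=f(\Delta)$. In particular, (i) and (ii) hold.

\smallskip\noindent\emph{Step 3.}
The set $A_2:=A_1\cup P$ is connected, and $R\subseteq N(A_2)$. Apply the
induction hypothesis to $A_2$ and $R$, and permute the colors. This gives
a $3$-coloring of $G-A_2$ with clustering $f(\Delta)$ in which every
vertex of $R$ has color $3$ and no vertex of $N(A_2)$ has color $2$.

\smallskip
Steps 2 and 3 together color $G-A$. It suffices to check that no edge $uv$
with $u\in N(A)\cup P$ and $v\notin A_2$ is monochromatic. If $u\in P$,
then $u$ has color $2$, while $v\in N(A_2)$ does not. If $u\in N(A)$, then
$v\in N(A_1)\setminus P=R$ has color $3$, while $u$ does not.
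\end{proof}

Theorem~\ref{thm:intro} is the first assertion of the following corollary.
The other two are the properties of the outer face that were also
established in~\cite{EJ14}.

\begin{cor}\label{cor:main}
Let $G$ be a plane graph with maximum degree at most $\Delta$, where
$\Delta\ge 1$, and let $O$ be the set of vertices on its outer face. Then
$G$ has a $3$-coloring such that
\begin{enumerate}[(i)]
\item the clustering is at most $f(\Delta)$;
\item no vertex of $O$ has color $3$;
\item every $1$-component that meets $O$ is a subset of $O$ with at most
$6\Delta^3$ vertices.
\end{enumerate}
\end{cor}

\begin{proof}
Treating the components one at a time, we may assume that $G$ is
connected. Add a vertex $r$ adjacent to all of $O$, and apply
Theorem~\ref{thm:main} with $A=\{r\}$ and $Q=\varnothing$. This gives (i)
and (ii). A $1$-component that meets $O=N(A)$ is a $1$-component of the
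coloring of $O\cup P$ found in Step~2. Since $P$ has color $2$, it lies in
$L=O$, and by Lemma~\ref{lem:extend} it has at most
$2\Delta(2\Delta^2+1)\le 6\Delta^3$ vertices.
\end{proof}

\section{Extension to surfaces of higher genus}\label{sec:surfaces}

In~\cite{EJ14}, the passage from the plane to other surfaces is a separate
argument that cuts along non-contractible cycles. Here it is enough to
exclude a larger complete bipartite minor, as is also done
in~\cite{BBEGPS20}.

\begin{thm}\label{thm:genus}
Let $p\ge 2$ and $\Delta\ge 1$. Every graph with no $K_{3,p+1}$ minor and
with maximum degree at most $\Delta$ has a $3$-coloring with clustering
$p\Delta(p\Delta^2+1)^2$. For graphs embedded in a surface of Euler genus
$g$, this holds with $p=2g+2$.
\end{thm}

\begin{proof}
In a graph with no $K_{3,p+1}$ minor, Observation~\ref{obs:k33} holds with
$p$ in place of $2$. The proof of Lemma~\ref{lem:extend} then gives
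$|Z|\le p$, so the bounds in that lemma become $p\Delta m^2$ and
$p\Delta m$. Consequently Theorem~\ref{thm:main} holds for such graphs,
with the same proof, once $2\Delta$ is replaced by $p\Delta$ and
$f(\Delta)$ by $p\Delta(p\Delta^2+1)^2$. To color a connected graph,
attach a new vertex $r$ of degree one, which creates no $K_{3,p+1}$ minor,
and take $A=\{r\}$ and $Q=\varnothing$.

By Euler's formula, a bipartite graph on $n\ge 3$ vertices that embeds in
a surface of Euler genus $g$ has at most $2(n+g-2)$ edges
(see~\cite{MT01}). For $n=2g+6$ this is $6g+8$, whereas $K_{3,2g+3}$ has
$6g+9$ edges. So $K_{3,2g+3}$ does not embed in the surface, and hence is
not a minor of a graph that does.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The coloring built in Section~\ref{sec:main} makes no reference to
$\Delta$; the degree is needed only to count vertices. For an arbitrary
planar graph $G$, the same coloring has monochromatic components of
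\emph{weak diameter} at most $47$, meaning that any two vertices of one
component are at distance at most $47$ in $G$. To see this, note that the
set $C$ in the proof of Lemma~\ref{lem:extend} is connected in $H$ and is
dominated in $H$ by at most two vertices. Any two of its vertices are
therefore at distance at most $5$ in $H$. In Step~1 we have $H=G[L]$, so
the components of $G[P]$ and $G[R]$ have weak diameter at most $5$. Hence
so do the patches in Step~2. In that step, the ends of an edge of $H$ are
thus at distance at most $7$ in $G$, and each vertex of $K$ is within
distance $6$ of $C$. This gives $5\cdot 7+2\cdot 6=47$. The existence of
such a constant was first proved in~\cite{BBEGPS20,JL20}.

As for the size of the components, the best bounds that we know for planar
graphs are $\Omega(\sqrt{\Delta})$ from~\cite{EJ14} and $O(\Delta^2)$
from~\cite{DEMWW22}. Our exponent $5$ arises in Step~2, where patches of
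size $2\Delta$ are counted twice: once in the degree of $H$, and once in
passing from $C$ to $C^*$. We do not know whether a more careful choice of
$P$ and $R$ could help with the following question.

\begin{quest}[\cite{DEMWW22}]
Can clustering $O(\Delta)$ be achieved with three colors for all planar
graphs of maximum degree $\Delta$?
\end{quest}

\end{document}
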